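\documentclass[3p,preprint,11pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\begin{frontmatter}

\title{Optimal regularity of modulus on graphs as a function of the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $p$-modulus of a family of walks is known to interpolate continuously among min-cut, effective conductance, and shortest path. This paper determines how smooth the interpolation is, answering a question of Albin, Brunner, Perez, Poggi-Corradini and Wiens. In the variable $1/p\in[0,1]$, the $p$th root of the modulus is always $C^{1,1}$ and piecewise analytic, and the extremal density is Lipschitz. At each $1<p<\infty$, the optimal H\"older class is found for general families and for connecting families on directed and undirected graphs. In the undirected case, the location and form of every singularity are identified.
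\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

The graph in Figure~\ref{fig:bridge} consists of two routes from $s$ to $t$, joined by a chord. Give the edge $(s,v_1)$ the weight $a=2$ and all other edges the weight $1$. The minimum cut between $s$ and $t$ then has value $2$, the effective conductance is $1$, and the shortest path has $2$ hops. As an electrical network, the graph is a balanced Wheatstone bridge: $v_1$ and $v_2$ have the same potential, and the chord carries no current.

\begin{figure}[h]
\centering
\begin{tikzpicture}[v/.style={circle,draw,inner sep=1pt,minimum size=6mm}]
\node[v] (s) at (0,0) {$s$};
\node[v] (t) at (6,0) {$t$};
\node[v] (v1) at (2,1) {$v_1$};
\node[v] (v2) at (2,-1) {$v_2$};
\node[v] (v3) at (4,-1) {$v_3$};
\draw (s) -- node[above] {$a$} (v1) -- (t);
\draw (s) -- (v2) -- (v3) -- (t);
\draw (v1) -- (v2);
\end{tikzpicture}
\caption{The bridge graph. Unlabeled edges have weight $1$.}
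\label{fig:bridge}
\end{figure}

Albin, Brunner, Perez, Poggi-Corradini and Wiens~\cite{ABPPW} showed that these three quantities are the cases $p=1,2,\infty$ of a single one, the $p$-modulus of the family $\Gamma(s,t)$ of walks from $s$ to $t$. For an arbitrary family $\Gamma$, they proved that $\Mod_p(\Gamma)$ is continuous and monotone in $p$, that its $p$th root tends to $\Mod_\infty(\Gamma)$, and that the extremal density is continuous for $1<p<\infty$. They asked how smooth the modulus is in general, and what happens to the density as $p\to1$ and $p\to\infty$~\cite[Sec.~8]{ABPPW}.

The bridge shows that the answer is delicate. We shall see that near $p=2$,
\[
\Mod_p(\Gamma(s,t))=(\text{analytic function})+(c+o(1))\,(p-2)^3\log|p-2|,\qquad c\ne0,
\]
so the modulus has two continuous derivatives but not three. If the edges are suitably directed, the second derivative is lost as well. This paper proves the following general results.

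\begin{itemize}
\item For every family, $\Mod_p(\Gamma)^{1/p}$ is a $C^{1,1}$ function of $1/p$ on the closed interval $[0,1]$. It is $C^\infty$ near both endpoints and analytic outside a finite set (Theorem~\ref{thm:global}). The second derivative of $\log\Mod_p(\Gamma)$ obeys sharp bounds, which on unweighted graphs grow only like $\log^2|E|$ (Theorem~\ref{thm:derivatives}).
\item For a connecting family on an undirected graph, the modulus is singular exactly where the support of the extremal density changes. Every singularity is a power or a power times a logarithm, with an explicit exponent (Theorem~\ref{thm:undirected}).
\item Table~\ref{tab:main} gives the regularity of the modulus near any $p_0\in(1,\infty)$. Each entry is optimal for every $p_0$ to which it applies (Theorem~\ref{thm:sharp}).
\item The extremal density is a Lipschitz function of $1/p$ on all of $[0,1]$, but need not be differentiable. Its endpoint values are extremal for $\Mod_1$ and $\Mod_\infty$ (Section~\ref{sec:densities}).
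\end{itemize}

The two limiting densities have classical counterparts in approximation theory, which are credited in Section~\ref{sec:related}. The main contribution here is the regularity between the endpoints.

\begin{table}[h]
\centering
\begin{tabular}{ll}
\hline
Family & Class of $p\mapsto\Mod_p(\Gamma)$ near $p_0$\\
\hline
arbitrary & $\Hol^2=C^{1,1}$\\
connecting, directed graph & $\Hol^{\max\{2,p_0\}}$\\
connecting, undirected graph, $r_0\notin2\mathbb{Z}$ & $\Hol^{r_0}$\\
connecting, undirected graph, $r_0\in2\mathbb{Z}$ & $\Hol^{r}$ for all $r<r_0+1$\\
\hline
\end{tabular}
\caption{Optimal regularity. Here $r_0=\max\{p_0,\,p_0/(p_0-1)\}$, and $\Hol^{j+\alpha}=C^{j,\alpha}$ for $0<\alpha\le1$.}
\label{tab:main}
\end{table}

\section{The modulus}\label{sec:modulus}

\subsection{Walks, densities, and energy}

Let $G=(V,E,\sigma)$ be a finite simple graph, directed or undirected, with weights $\sigma:E\to(0,\infty)$. Write $\sigma_{\min}$ for the smallest weight and $\sigma(E)$ for the total weight. Let $\Gamma$ be a nonempty family of walks, each with at least one hop. Denote by $\N(\gamma,e)$ the number of times $\gamma$ crosses $e$, and by $\ell$ the least number of hops of a walk in $\Gamma$. The admissible set, the energy, and the modulus are
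\begin{gather*}
A(\Gamma)=\Big\{\rho\in[0,\infty)^E:\ \sum_{e}\N(\gamma,e)\rho(e)\ge1\ \ \forall\gamma\in\Gamma\Big\},\\
\E_p(\rho)=\sum_e\sigma(e)|\rho(e)|^p,\qquad
M(p):=\Mod_p(\Gamma)=\min_{\rho\in A(\Gamma)}\E_p(\rho)\qquad(1\le p<\infty).
\end{gather*}
The $\infty$-modulus is the minimum of $\|\rho\|_\infty$ over $A(\Gamma)$. Throughout, $q=p/(p-1)$ and $q_0=p_0/(p_0-1)$. The argument $e$ is often omitted in sums over edges, and $0\log0=0$.

We use three known facts.
\begin{enumerate}
\item[(F1)] Some finite subfamily of $\Gamma$ has the same admissible set~\cite[Thm.~3.1]{ABPPW}. We add all shortest walks of $\Gamma$ to this subfamily, and so assume from now on that $\Gamma$ is finite.
\item[(F2)] For $1\le p<\infty$, minimizers exist and lie in $[0,1]^E$, and $M$ is continuous. For $1<p<\infty$ the minimizer $\rho_p$, called the extremal density, is unique and continuous in $p$. Moreover, $\Mod_\infty(\Gamma)=1/\ell$ and $\sigma_{\min}\le\ell^pM(p)\le\sigma(E)$. See~\cite[Secs.~2 and 4--6]{ABPPW}.
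\item[(F3)] Let $K_\Gamma\subset\R^E$ be the convex hull of the vectors $\N(\gamma,\cdot)/\sigma$, $\gamma\in\Gamma$. Then~\cite[Sec.~2.4]{ACFP}
\[
M(p)^{-1/p}=\Big(\min_{x\in K_\Gamma}\E_q(x)\Big)^{1/q}\qquad(1<p<\infty).
\]
\end{enumerate}
For any nonempty closed convex set $K\subset\R^E$, put $\mu_K(p)=\min_K\E_p$. When $p>1$, strict convexity makes the minimizer unique, and it is denoted by $x_p$.

\subsection{Smoothness classes and definability}

Write $r>0$ as $r=j+\alpha$, with $j$ an integer and $0<\alpha\le1$. A function is of class $\Hol^r$ near a point if it is $C^{j,\alpha}$ on a neighborhood of that point. For $\kappa>0$, the model singularity is
\[
\omega_\kappa(h)=
\begin{cases}
|h|^\kappa&\text{if $\kappa$ is not an even integer},\\
h^{\kappa+1}\log|h|&\text{if $\kappa$ is an even integer}.
\end{cases}
\]

\begin{remark}\label{rem:test}
A function of class $\Hol^r$ near $0$ is a polynomial plus $O(|h|^r)$. Hence a function asymptotic to $c\,\omega_\kappa$, with $c\ne0$, is not of class $\Hol^r$ for any $r>\kappa$ in the first case, and not of class $\Hol^{\kappa+1}$ in the second. Likewise, a function that vanishes on one side of $0$ and is at least $c|h|^\kappa$ on the other, with $c>0$, is not of class $\Hol^r$ for any $r>\kappa$.
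\end{remark}

A set or function is \emph{definable} if it can be described by a first-order formula using real constants, $+$, $\cdot$, $<$, $\exp$, and restrictions of analytic functions to compact boxes. Since $\Gamma$ is finite, $M$ and $p\mapsto\rho_p$ are definable. So are $\mu_K$ and $p\mapsto x_p$ for a polyhedron $K$, and so are derivatives of definable functions. We need the following case of the o-minimality and analytic cell decomposition theorems of van den Dries and Miller, which extend work of Wilkie~\cite{Wilkie}.

\begin{theorem}[\cite{DM}]\label{thm:omin}
A definable subset of $\R$ is a finite union of points and intervals. A definable function on an interval is real analytic outside a finite set.
\end{theorem}

A standard consequence is that estimates on definable functions can be differentiated.

\begin{lemma}\label{lem:diff}
Let $f$ be definable near $0$, with $|f(h)|\le C|h|^r$ for some $r>0$. Then $f$ is of class $\Hol^r$ near $0$. The same holds on one-sided neighborhoods.
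\end{lemma}

\begin{proof}
Write $r=j+\alpha$ as above. By Theorem~\ref{thm:omin}, on some interval $(0,\delta)$ the function $f$ is analytic, and each of $f',\dots,f^{(j+1)}$ is monotone and of constant sign. So, for $i\le j$ and small $h>0$,
\[
\tfrac h2\,|f^{(i+1)}(h)|\le|f^{(i)}(h)-f^{(i)}(h/2)|+|f^{(i)}(2h)-f^{(i)}(h)|.
\]
The same argument applies for $h<0$. By induction, $f^{(i)}(h)=O(|h|^{r-i})$ for $i\le j+1$. Thus $f,\dots,f^{(j)}$ tend to $0$ at $0$, and $f$ is $C^j$. Integrating the bound $f^{(j+1)}(h)=O(|h|^{\alpha-1})$ shows that $f^{(j)}$ is $\alpha$-H\"older.
\end{proof}

\subsection{An instructive example}\label{sec:example}

Fix $p_0\in(1,\infty)$ and take $a=2^{p_0-1}$ in Figure~\ref{fig:bridge}. Call $(v_1,v_2)$ the chord and the other five edges the outer edges. Let $\Gamma_0=\{sv_1t,\ sv_2v_3t\}$. These two walks share no edge, so the extremal density $\rho^0_p$ of $\Gamma_0$ can be computed on each one separately. It equals $1/3$ along $sv_2v_3t$, it vanishes on the chord, and
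\[
\rho_p^0(s,v_1)=\alpha(p):=\frac1{1+a^{1/(p-1)}},\qquad\rho^0_p(v_1,t)=1-\alpha(p).
\]
The modulus of $\Gamma_0$ is the analytic function
\[
M_0(p)=(1-\alpha(p))^{p-1}+3^{1-p}.
\]
The imbalance of the bridge is measured by
\begin{equation}\label{eq:imbalance}
z_*(p):=\tfrac13-\alpha(p),\qquad\text{which satisfies}\quad z_*(p_0)=0,\quad z_*'(p_0)<0 .
\end{equation}
All the singular examples in Section~\ref{sec:sharp} come from adding walks to $\Gamma_0$ that detect this change of sign.

\section{Dependence on the parameter $p$}\label{sec:general}

\subsection{The case $1<p<\infty$}

Call a walk $\gamma$ \emph{tight} at $p$ if $\sum_e\N(\gamma,e)\rho_p(e)=1$. By Theorem~\ref{thm:omin}, there is a finite set $X$ such that, on each component of $(1,\infty)\setminus X$, the density $\rho_p$ is analytic, and both its support $S$ and the set of tight walks are constant. On such a component, define
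\[
L=\Big\{v\in\R^S:\ \sum_{e\in S}\N(\gamma,e)v(e)=0\text{ for all tight }\gamma\Big\}.
\]
Give $\R^S$ the inner product $\langle u,v\rangle_w=\sum_Swuv$, where $w=\sigma\rho_p^{p-2}$, and let $P$ be the orthogonal projection onto $L$. A dot denotes $d/dp$.

\begin{lemma}\label{lem:ode}
For $p\notin X$, we have $P\rho_p=0$ and
\begin{equation}\label{eq:ode}
\dot\rho_p=-\frac1{p-1}\,P(\rho_p\log\rho_p)\qquad\text{on }S.
\end{equation}
\end{lemma}

\begin{proof}
If $v\in L$, then $\rho_p+\tau v$ is admissible for all small $\tau$ of either sign. Hence $\sum_S\sigma\rho_p^{p-1}v=0$, which says that $P\rho_p=0$. Differentiating this identity in $p$ gives
\[
\big\langle(p-1)\dot\rho_p+\rho_p\log\rho_p,\ v\big\rangle_w=0\qquad\forall v\in L.
\]
Since tight walks stay tight, $\dot\rho_p\in L$, and \eqref{eq:ode} follows.
\end{proof}

The vector $\nu_p=\sigma\rho_p^p/M(p)$ is a probability measure on $E$. Let $\mathcal V(p)$ be the variance of $\log\rho_p$ under $\nu_p$.

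\begin{theorem}\label{thm:derivatives}
The function $M$ is analytic on $(1,\infty)\setminus X$ and locally $C^{1,1}$ on $(1,\infty)$, with
\begin{equation}\label{eq:first}
M'(p)=\sum_e\sigma(e)\rho_p(e)^p\log\rho_p(e).
\end{equation}
For $p\notin X$,
\begin{equation}\label{eq:second}
-\frac{\mathcal V(p)}{p-1}\ \le\ (\log M)''(p)\ \le\ \mathcal V(p).
\end{equation}
If $\sigma\equiv1$, then $\mathcal V(p)\le(1+\log|E|)^2/p^2$.
\end{theorem}

\begin{proof}
Let $p\notin X$, and write $\rho=\rho_p$ and $u=\rho\log\rho$. The function $M=\sum_S\sigma\rho^p$ is analytic at $p$, and \eqref{eq:first} holds there because $\langle\rho,\dot\rho\rangle_w=0$. By (F2), both $M$ and the right side of \eqref{eq:first} are continuous on $(1,\infty)$. Since $X$ is finite, $M$ is $C^1$ and \eqref{eq:first} holds everywhere.

Differentiating again off $X$ and using Lemma~\ref{lem:ode},
\[
M''=\|u\|_w^2+p\langle u,\dot\rho\rangle_w+\langle\rho,\dot\rho\rangle_w=\|u\|_w^2-q\|Pu\|_w^2 .
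\]
Since $0\le\rho\le1$, the quantity $\|u\|_w^2=\sum\sigma\rho^p\log^2\rho$ is at most $\sigma(E)$. So $|M''|\le q\,\sigma(E)$ off $X$, and $M'$ is locally Lipschitz.

Put $u_0=u-(M'/M)\rho$. Then $Pu_0=Pu$ and $\|u_0\|_w^2=\|u\|_w^2-(M')^2/M=M\mathcal V$. Therefore
\begin{equation}\label{eq:exact}
(\log M)''=\frac{\|u_0\|_w^2-q\|Pu_0\|_w^2}{M},
\end{equation}
and $0\le\|Pu_0\|_w\le\|u_0\|_w$ gives \eqref{eq:second}.

If $\sigma\equiv1$, then $p^2\mathcal V$ is the variance of $\log\nu_p$, which is at most $\sum_S\nu_p\,(1+\log(1/\nu_p))^2$. The function $(1+\log x)^2$ is concave on $[1,\infty)$, so Jensen's inequality bounds this sum by $(1+\log|S|)^2$.
\end{proof}

\begin{remark}
Both bounds in \eqref{eq:second} are attained, with $\mathcal V>0$. For edge-disjoint unweighted simple paths of different lengths, $\rho_p$ does not depend on $p$, so $Pu_0=0$. For a single simple path with unequal weights, $L$ is the orthogonal complement of $\rho_p$, so $Pu_0=u_0$.
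\end{remark}

\subsection{The cases $p=1$ and $p=\infty$}

By (F3), both endpoints lead to the minimization of $\E_p$ over a polytope with $p$ near $1$. Put $J(x)=\sum\sigma x\log x$.

\begin{lemma}\label{lem:endpoint}
Let $K\subset[0,\infty)^E$ be a nonempty compact polytope, let $F$ be the face of $K$ on which $\E_1$ is minimal, and let $x_1$ be the unique minimizer of $J$ on $F$. Then $p\mapsto x_p$ and $\mu_K$ are $C^\infty$ on some interval $[1,1+\delta)$, and $\mu_K'(1)=J(x_1)$.
\end{lemma}

\begin{proof}
The statement is invariant under dilation of $K$, so assume $K\subset[0,1]^E$. For $0<\eps\le1$, write
\[
\E_{1+\eps}=\E_1+\eps J_\eps,\qquad J_\eps(x)=\sum\sigma j_\eps(x),\qquad j_\eps(\xi)=\frac{\xi^{1+\eps}-\xi}{\eps},
\]
and set $J_0=J$. Then $J_\eps\to J$ uniformly on $[0,1]^E$. On $(0,1]$ we have $|j_\eps'(\xi)|\le1+\log(1/\xi)$ and $j_\eps''\ge1$. The first of these bounds gives
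\begin{equation}\label{eq:modcont}
|J_\eps(x)-J_\eps(y)|\le\Omega(\|x-y\|_\infty),\qquad\Omega(d):=\sigma(E)\,d\,(2+\log(1/d)).
\end{equation}

First consider the minimizer $y_\eps$ of $J_\eps$ on $F$. By uniform convergence, $y_\eps\to x_1$. By Theorem~\ref{thm:omin}, for all small $\eps>0$ it lies in the relative interior of one fixed face $F'$ of $F$, and then $x_1\in F'$. Let $S_1$ be the union of the supports of the elements of $F$. Since $\xi\log\xi$ has slope $-\infty$ at $0$, the vector $x_1$ is positive on $S_1$. Thus $(\eps,y)\mapsto J_\eps(y)$ extends analytically to a neighborhood of $(0,x_1)$ in $\R\times\R^{S_1}$, with positive definite Hessian in $y$. Its gradient along the affine hull of $F'$ vanishes at $(\eps,y_\eps)$, and hence at $(0,x_1)$. By the implicit function theorem, $y_\eps$ and $J_\eps(y_\eps)$ extend analytically across $\eps=0$.

Next compare $x=x_{1+\eps}$ with $y_\eps$. Let $\tilde x\in F$ be nearest to $x$ in the maximum norm, at distance $d$. Writing $x$ as a convex combination of vertices of $K$ shows that $\E_1(x)-\mu_K(1)\ge cd$, with $c>0$ independent of $\eps$. Since $\E_{1+\eps}(x)\le\E_{1+\eps}(\tilde x)$, \eqref{eq:modcont} yields
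\[
cd\le\E_1(x)-\mu_K(1)\le\eps\,\Omega(d).
\]
Hence $d\le\exp\big(2-c/(\eps\sigma(E))\big)$, and $\Omega(d)=O(\eps^N)$ for every $N$.

The inequalities $\E_{1+\eps}(x)\le\E_{1+\eps}(y_\eps)$ and $\E_1(x)\ge\E_1(y_\eps)$ imply $J_\eps(x)\le J_\eps(y_\eps)$. By strong convexity of $J_\eps$ and minimality of $y_\eps$ on $F$,
\[
J_\eps(y_\eps)+\tfrac12\sigma_{\min}\|\tilde x-y_\eps\|_2^2\le J_\eps(\tilde x)\le J_\eps(x)+\Omega(d)\le J_\eps(y_\eps)+\Omega(d).
\]
It follows that the definable functions
\[
x_{1+\eps}-y_\eps\qquad\text{and}\qquad\mu_K(1+\eps)-\mu_K(1)-\eps J_\eps(y_\eps)
\]
are $O(\eps^N)$ for every $N$. By Theorem~\ref{thm:omin} and Lemma~\ref{lem:diff}, they are $C^\infty$ on some interval $[0,\delta)$, with all derivatives zero at $0$.
\end{proof}

For a probability measure $\nu$ on $E$, let $\Ent(\nu)=\sum\nu\log(\sigma/\nu)$. Let $\Ent^*$ be the maximum of $\Ent$ over the convex hull of the measures $\N(\gamma,\cdot)/\ell$, where $\gamma$ runs over the shortest walks in $\Gamma$. Let $\rho_1$ be the minimizer of $J$ among the extremal densities for $\Mod_1(\Gamma)$.

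\begin{theorem}\label{thm:global}
For any $G$ and $\Gamma$, define $I(\theta)=\Mod_{1/\theta}(\Gamma)^\theta$ for $0<\theta\le1$, and $I(0)=\Mod_\infty(\Gamma)$. Then $I\in C^{1,1}([0,1])$. It is analytic outside a finite set, and $C^\infty$ on one-sided neighborhoods of $0$ and $1$. Moreover,
\begin{align}
\Mod_p(\Gamma)&=\Mod_1(\Gamma)+(p-1)J(\rho_1)+O\big((p-1)^2\big)&&(p\to1),\label{eq:at1}\\
\Mod_p(\Gamma)&=\ell^{-p}\big(\exp(\Ent^*)+O(1/p)\big)&&(p\to\infty).\label{eq:atinf}
\end{align}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:endpoint} with $K=A(\Gamma)\cap[0,1]^E$ gives smoothness near $\theta=1$ and \eqref{eq:at1}. Now take $K=K_\Gamma$, so that $\mu_K(1)=\ell$. By (F2) and (F3),
\[
I(\theta)=\mu_K\big(1/(1-\theta)\big)^{\theta-1}\qquad(0\le\theta<1),
\]
and the lemma gives smoothness near $\theta=0$. Theorem~\ref{thm:derivatives} covers the rest of the interval.

For $K=K_\Gamma$, the face $F$ consists of the vectors $x=\ell\nu/\sigma$, with $\nu$ in the convex hull that defines $\Ent^*$. For these, $J(x)=\ell\log\ell-\ell\Ent(\nu)$. Since $q-1=1/(p-1)$,
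\[
\log M(p)=-(p-1)\log\mu_K(q)=-(p-1)\log\ell-\frac{J(x_1)}{\ell}+O(1/p)=-p\log\ell+\Ent^*+O(1/p).
\]
This is \eqref{eq:atinf}.
\end{proof}

\begin{remark}
Formula \eqref{eq:first} is equivalent to $(\log I)'(1/p)=\Ent(\nu_p)$. The two monotonicity statements in~\cite[Thm.~5.2]{ABPPW} are thus the integrated forms of the bounds $\log M(p)\le\Ent(\nu_p)\le\log\sigma(E)$. Analyticity can fail at both endpoints. For the family $\Gamma_0$ of Section~\ref{sec:example}, the formula for $M_0$ shows that at each endpoint $I$ differs from an analytic function by a nonzero, exponentially small term.
\end{remark}

\section{Connecting families}\label{sec:connecting}

Let $s\ne t$, and suppose the family $\Gamma(s,t)$ of all walks from $s$ to $t$ is nonempty. If $G$ is undirected, orient its edges arbitrarily. For $\phi:V\to\R$, put $d\phi(u,v)=\phi(v)-\phi(u)$, and let
\[
K=\{d\phi:\ \phi(s)=0,\ \phi(t)=1\}.
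\]
This is an affine subspace of $\R^E$ that does not contain $0$. As in~\cite[Thm.~4.2]{ABPPW}, the modulus of $\Gamma(s,t)$ is
\begin{equation}\label{eq:potential}
M(p)=\min_{x\in K}\E_p(x)\quad\text{(undirected)},\qquad M(p)=\min_{x\in K}\E_p(x^+)\quad\text{(directed)},
\end{equation}
where $x^+=\max\{x,0\}$. Indeed, for $x\in K$ the density $|x|$, respectively $x^+$, is admissible by telescoping. Conversely, let $\phi(v)$ be the smaller of $1$ and the $\rho_p$-distance from $s$ to $v$. Then $d\phi\in K$ and $|d\phi|\le\rho_p$, respectively $(d\phi)^+\le\rho_p$. In particular, $\rho_p=|x_p|$ in the undirected case.

Throughout this section, $p_0\in(1,\infty)$ is fixed, $h=p-p_0$, and $r_0=\max\{p_0,q_0\}$. We often use the fact that $|h|^{O(h)}\to1$ as $h\to0$.

\subsection{Undirected graphs}

The next lemma is stated for arbitrary affine subspaces so that duality can be used in its proof.

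\begin{lemma}\label{lem:local}
Let $K\subset\R^E$ be an affine subspace with $0\notin K$. One of the following holds.
\begin{enumerate}
\item[(i)] The support of $x_p$ is constant near $p_0$, and $\mu_K$ is analytic at $p_0$.
\item[(ii)] For all small $h\ne0$, the support of $x_p$ differs from that of $x_{p_0}$. There are an integer $k\ge1$, a constant $c\ne0$, and a function $B$ analytic at $p_0$ such that
\[
\mu_K(p)=B(p)+(c+o(1))\,\omega_{kr_0}(h).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Reduction to the vanishing coordinates.} Let $S$ be the support of $x_{p_0}$, and let $Z=E\setminus S$. The set $U=\{x|_Z:x\in K\}$ contains $0$, so it is a linear subspace of $\R^Z$. For $z\in U$, put
\[
g(p,z)=\min\Big\{\sum_S\sigma|x|^p:\ x\in K,\ x|_Z=z\Big\},\qquad N_p(z)=\sum_Z\sigma|z|^p .
\]
Then $g(p,\cdot)$ is convex and
\begin{equation}\label{eq:reduced}
\mu_K(p)=\min_{z\in U}\big(g(p,z)+N_p(z)\big),
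\end{equation}
with unique minimizer $z_p=x_p|_Z$.

Parametrize $K$ as $x=x_{p_0}+Tz+y$, where $T$ is linear with $(Tz)|_Z=z$, and $y$ ranges over the directions of $K$ that vanish on $Z$. Near $(p,z,y)=(p_0,0,0)$, the sum $\sum_S\sigma|x|^p$ is analytic and has positive definite Hessian in $y$. Its $y$-gradient vanishes at that point. By the implicit function theorem and convexity, the minimizing $y$ and the function $g$ are analytic near $(p_0,0)$.

Let $b(p)=-\nabla_zg(p,0)\in U$. Since $\nabla N_p(0)=0$, we have $z_p=0$ if and only if $b(p)=0$. In particular, $b(p_0)=0$. If $b$ vanishes identically near $p_0$, then (i) holds. Otherwise
\[
b(p)=h^k\beta(p),\qquad k\ge1,\qquad\beta\text{ analytic},\qquad\beta_0:=\beta(p_0)\ne0,
\]
and $z_p\ne0$ for small $h\ne0$. Write
\begin{equation}\label{eq:taylor}
g(p,z)=g(p,0)-h^k\beta(p)\cdot z+R(p,z).
\end{equation}
By convexity, $R\ge0$ on $U$. Near $(p_0,0)$ we have $R(p,z)=Q_p(z)+O(|z|^3)$, where $Q_p$ is a positive semidefinite quadratic form depending analytically on $p$.

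\emph{The case $p_0<2$.} Here $r_0=q_0>2$. Let
\[
D(p)=\max_{\zeta\in U}\big(\beta(p)\cdot\zeta-N_p(\zeta)\big).
\]
For $p$ near $p_0$, the maximizers stay in a bounded set, on which the objective is uniformly Lipschitz in $p$. So $D(p)=D_0+O(h)$, where $D_0=D(p_0)$ is positive because $\beta_0\ne0$. The substitution $z=\operatorname{sgn}(h^k)|h|^{k(q-1)}\zeta$ shows that
\[
\min_{z\in U}\big(N_p(z)-h^k\beta(p)\cdot z\big)=-|h|^{kq}D(p),
\]
with a minimizer of size $O(|h|^{k(q-1)})$. In \eqref{eq:reduced}, use $R\ge0$ for a lower bound and this minimizer for an upper bound. Since $2k(q-1)=kq+k(q-2)$, the result is
\[
\mu_K(p)=g(p,0)-|h|^{kq}\Big(D_0+O(h)+O\big(|h|^{k(q_0-2)}\big)\Big).
\]
With $\kappa=kq_0$, we also have
\[
|h|^{kq}=|h|^\kappa\Big(1-\frac{k}{(p_0-1)^2}\,h\log|h|+O(h)\Big).
\]
If $\kappa$ is not an even integer, (ii) follows with $B(p)=g(p,0)$ and $c=-D_0$. If $\kappa$ is an even integer, then $k(q_0-2)=\kappa-2k$ is a positive integer, and so
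\[
\mu_K(p)=g(p,0)-D_0h^\kappa+\frac{kD_0}{(p_0-1)^2}\,h^{\kappa+1}\log|h|+O(h^{\kappa+1}).
\]
This is again (ii).

\emph{The case $p_0=2$.} Comparing $z_p$ with $0$ in \eqref{eq:reduced} gives $N_p(z_p)\le h^k\beta(p)\cdot z_p$. Hence $|z_p|=O(|h|^{k/(p-1)})=O(|h|^k)$. Put $z=h^k\zeta$ and $\tau=kh\log|h|$, so that $|h|^{kp}=h^{2k}\exp(\tau)$. By \eqref{eq:taylor}, uniformly for bounded $\zeta$,
\[
g(p,z)+N_p(z)=g(p,0)+h^{2k}\Big(Q_2(\zeta)+\exp(\tau)N_2(\zeta)-\beta_0\cdot\zeta+O(h)\Big).
\]
Let $\Psi(\tau)$ be the minimum over $U$ of $Q_2(\zeta)+\exp(\tau)N_2(\zeta)-\beta_0\cdot\zeta$. The quadratic part is positive definite, so the minimizer $\zeta_\tau$ and the value $\Psi(\tau)$ are analytic in $\tau$. Also $\Psi'(0)=N_2(\zeta_0)$, which is positive because $\beta_0\ne0$. Both $h^{-k}z_p$ and $\zeta_\tau$ stay bounded, so $\mu_K(p)=g(p,0)+h^{2k}(\Psi(\tau)+O(h))$. Since $\tau^2=O(h)$,
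\[
\mu_K(p)=g(p,0)+\Psi(0)h^{2k}+k\Psi'(0)\,h^{2k+1}\log|h|+O(h^{2k+1}),
\]
which is (ii).

\emph{The case $p_0>2$.} Let $K^*=\{y:\sum\sigma xy=1\ \ \forall x\in K\}$. The first-order condition for $x_p$ shows that
\[
y_q:=|x_p|^{p-2}x_p/\mu_K(p)
\]
belongs to $K^*$. So $K^*$ is a nonempty affine subspace that does not contain $0$. By H\"older's inequality, $\mu_K(p)^{1/p}\E_q(y)^{1/q}\ge1$ on $K^*$, with equality at $y_q$. Thus $y_q$ minimizes $\E_q$ on $K^*$, it has the same support as $x_p$, and
\[
\mu_K(p)=\mu_{K^*}(q)^{1-p}.
\]
Apply the lemma, already proved for exponents below $2$, to $K^*$ at $q_0$. Alternative (i) transfers directly. In alternative (ii),
\[
\mu_{K^*}(q)=B^*(q)+(c^*+o(1))\,\omega_{k^*p_0}(q-q_0),\qquad B^*(q_0)>0 .
\]
Since $dq/dp\ne0$, the term $\omega_{k^*p_0}(q-q_0)$ is asymptotic to a nonzero multiple of $\omega_{k^*p_0}(h)$. Raising to the power $1-p$ gives (ii) for $K$, with the integer $k^*$ and with $B(p)=B^*(q)^{1-p}$.
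\end{proof}

\begin{theorem}\label{thm:undirected}
Let $G$ be undirected and $\Gamma=\Gamma(s,t)$. The following are equivalent:
\begin{enumerate}
\item[(a)] the support of $\rho_p$ is constant for $p$ near $p_0$;
\item[(b)] $M$ is analytic at $p_0$;
\item[(c)] $M$ is $C^\infty$ near $p_0$.
\end{enumerate}
When they fail, there are an integer $k\ge1$, a constant $c\ne0$, and an analytic function $B$ such that
\begin{equation}\label{eq:singularity}
\Mod_p(\Gamma)=B(p)+(c+o(1))\,\omega_{kr_0}(p-p_0)\qquad(p\to p_0).
\end{equation}
In all cases, $M$ is of class $\Hol^{r_0}$ near $p_0$. If $r_0$ is an even integer, it is of class $\Hol^r$ for every $r<r_0+1$. In particular, $I\in C^2([0,1])$.
\end{theorem}

\begin{proof}
The equivalence and \eqref{eq:singularity} follow from \eqref{eq:potential}, Lemma~\ref{lem:local}, and Remark~\ref{rem:test}. By \eqref{eq:singularity}, $M-B=O(|h|^{r_0})$. If $r_0$ is an even integer, then so is $kr_0$, and $M-B=O(|h|^r)$ for every $r<r_0+1$. Lemma~\ref{lem:diff} gives the stated classes. For each $p_0$, including $p_0=2$, one of these classes has exponent greater than $2$. So $M$ is $C^2$ on $(1,\infty)$, and Theorem~\ref{thm:global} covers the endpoints.
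\end{proof}

\subsection{Directed graphs}

\begin{theorem}\label{thm:directed}
Let $G$ be directed and $\Gamma=\Gamma(s,t)$. Then $M$ is of class $\Hol^{\max\{2,p_0\}}$ near $p_0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:derivatives}, we may assume $p_0>2$. Let $x^0$ be a minimizer in \eqref{eq:potential} at $p_0$, and let $S=\{e:x^0(e)>0\}$. Let $B(p)$ be the infimum of the convex function $\sum_S\sigma(y^+)^p$ over the affine space $K_S=\{x|_S:x\in K\}$. Clearly $B\le M$.

The terms of $\E_{p_0}(x^+)$ indexed by $E\setminus S$ have zero gradient at $x^0$. So $x^0|_S$ is a critical point of the problem defining $B(p_0)$. Its coordinates are positive, so the objective is analytic nearby, with positive definite Hessian. The implicit function theorem gives an analytic curve $y(p)$ of minimizers through $x^0|_S$, and $B$ is analytic at $p_0$.

Using a linear right inverse of the restriction map on the directions of $K$, lift $y(p)$ to a curve $x(p)=x^0+O(h)$ in $K$. Then $x(p)^+=O(h)$ off $S$, and therefore
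\[
0\le M(p)-B(p)\le C|h|^p\le C'|h|^{p_0}.
\]
Now apply Lemma~\ref{lem:diff}.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Let $p_0\in(1,\infty)$, and let $G$ be the bridge graph with $a=2^{p_0-1}$.
\begin{enumerate}
\item[(a)] If $G$ is undirected and $\Gamma=\Gamma_0\cup\{v_1tv_3\}$, then $M$ is not twice differentiable at $p_0$, and $\rho_p$ is not differentiable at $p_0$.
\item[(b)] Direct the outer edges from $s$ toward $t$, and the chord from $v_1$ to $v_2$. For $\Gamma=\Gamma(s,t)$, the function $M$ is not of class $\Hol^r$ near $p_0$ for any $r>\max\{2,p_0\}$.
\item[(c)] If $G$ is undirected and $\Gamma=\Gamma(s,t)$, then \eqref{eq:singularity} holds with $k=1$. Hence, near $p_0$, the function $M$ is not of class $\Hol^r$ for any $r>r_0$ if $r_0\notin2\mathbb Z$, and is not of class $\Hol^{r_0+1}$ if $r_0\in2\mathbb Z$.
\end{enumerate}
\end{theorem}

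\begin{proof}
In (a) and (b), $\Gamma$ consists of $\Gamma_0$ and one extra walk. In (a), the extra walk has $\rho^0_p$-length $1+z_*(p)$. In (b), it is $sv_1v_2v_3t$, and has $\rho^0_p$-length $1-z_*(p)$. By \eqref{eq:imbalance}, $\rho_p^0$ is admissible for small $h\le0$ in (a), and for small $h\ge0$ in (b). For these $h$, we have $\rho_p=\rho_p^0$ and $M=M_0$.

On the other side of $p_0$, let $\delta$ be the maximum of $|\rho_p-\rho^0_p|$ over the outer edges. Both densities tend to $\rho^0_{p_0}$, near which the energy of the outer edges is uniformly strongly convex in those five coordinates. Since $\rho^0_p$ minimizes that energy on $A(\Gamma_0)\supset A(\Gamma)$,
\[
M(p)-M_0(p)\ge c\delta^2+\rho_p(v_1,v_2)^p
\]
for some $c>0$. In (a), admissibility forces $2\delta\ge|z_*(p)|$, so $\delta\ge c'|h|$ and $M-M_0\ge c''h^2$. In (b), it forces $3\delta+\rho_p(v_1,v_2)\ge|z_*(p)|$, so $M-M_0\ge c'|h|^{\max\{2,p_0\}}$. Since $M_0$ and $\rho^0_p$ are analytic, both claims follow (see Remark~\ref{rem:test}).

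For (c), note that the potential with values $\alpha(p),\frac13,\frac23$ at $v_1,v_2,v_3$ minimizes the energy of the outer edges, with value $M_0(p)$. Its increment along the chord is $z_*(p)$. At $p_0$ it therefore minimizes the full energy. In the notation of Lemma~\ref{lem:local}, $Z$ consists of the chord, $U=\R$, and $g(p,\cdot)$ attains its minimum $M_0(p)$ at $z_*(p)$. The energy of the outer edges has positive definite Hessian in the three free potential values, so $\partial_z^2g(p_0,0)>0$. Hence
\[
b(p)=-\partial_zg(p,0)=\big(\partial_z^2g(p_0,0)+o(1)\big)\,z_*(p)
\]
has a simple zero at $p_0$. Thus alternative (ii) holds, and for $p_0\le2$ the proof of the lemma gives $k=1$.

For $p_0>2$, the integer $k$ comes from the dual problem, so we compute directly. The minimizer $z_p$ of $g(p,z)+|z|^p$ lies between $0$ and $z_*(p)$. Its first-order condition, together with $\partial_z^2g>0$, gives $z_p-z_*(p)=O(|h|^{p_0-1})$. Therefore
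\[
M(p)=M_0(p)+|z_*(p)|^p+O\big(|h|^{2p_0-2}\big),
\]
where
\[
|z_*(p)|^p=|z_*'(p_0)|^{p_0}\,|h|^{p_0}\big(1+h\log|h|+O(h)\big).
\]
We have $2p_0-2>p_0$, and $2p_0-2>p_0+1$ when $p_0$ is an even integer greater than $2$. So \eqref{eq:singularity} holds with $k=1$. The last assertion follows from Remark~\ref{rem:test}.
\end{proof}

\begin{remark}
The singularities also occur on unweighted graphs. If $a$ is rational, scale the weights to integers, replace each edge of weight $n$ by $n$ parallel two-hop paths, and replace each walk by all of its lifts. By symmetry and uniqueness, the new extremal density is constant on the $2n$ edges that replace a given edge. So $M(p)$ is multiplied by a constant times $2^{1-p}$. All three examples thus exist on unweighted simple graphs for a dense set of $p_0$ that includes $2$.
\end{remark}

\section{Properties of extremal densities}\label{sec:densities}

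\subsection{Lipschitz continuity}

The weights $w=\sigma\rho_p^{p-2}$ in \eqref{eq:ode} degenerate when a coordinate of $\rho_p$ approaches $0$, and also when $p\to\infty$. The following known lemma controls the projection regardless of the weights.

\begin{lemma}[\cite{Stewart,BT}]\label{lem:proj}
Let $L\subset\R^S$ be a subspace, and let $P_{L,w}$ be the $\langle\cdot,\cdot\rangle_w$-orthogonal projection onto $L$. There is a constant $C_L$ such that $\|P_{L,w}u\|_\infty\le C_L\|u\|_\infty$ for all $u$ and all $w\in(0,\infty)^S$.
\end{lemma}

\begin{proof}
Assume $L\ne\{0\}$, and let the columns of a matrix $Y$ form a basis of $L$. By Cramer's rule and the Cauchy--Binet formula,
\[
P_{L,w}u=\sum_T\lambda_T\,YY_T^{-1}u|_T,
\]
where $T$ runs over the sets of rows for which $Y_T$ is square and invertible. The coefficients $\lambda_T$ sum to $1$ and are proportional to $\det(Y_T)^2\prod_{e\in T}w(e)$. So $P_{L,w}$ is a convex combination of finitely many fixed operators.
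\end{proof}

\begin{theorem}\label{thm:lipschitz}
For any $G$ and $\Gamma$, there is a constant $C$ such that
\[
\|\rho_{p_1}-\rho_{p_2}\|_\infty\le C\,\Big|\frac1{p_1}-\frac1{p_2}\Big|\qquad\text{for all }p_1,p_2\in(1,\infty).
\]
\end{theorem}

\begin{proof}
Since $\rho_p$ is continuous and $X$ is finite, it suffices to show that $\|\dot\rho_p\|_\infty\le C/p^2$ off $X$. Only finitely many subspaces occur below, so all constants can be chosen independently of $p$. Near $p=1$, the derivative is bounded by Lemma~\ref{lem:endpoint}. Lemmas~\ref{lem:ode} and~\ref{lem:proj} give $\|\dot\rho_p\|_\infty\le C/(p-1)$, which then settles the range $p\le2$.

Let $p\ge2$ and $\rho=\rho_p$. Let $\xi_1>\dots>\xi_n$ be the distinct values of $\rho$ on $S$. Put $S_j=\{e:\rho(e)\ge\xi_j\}$ and $\tau_j=\xi_{j+1}/\xi_j$. On $S$,
\[
\log\rho=\log\xi_n+\sum_{j<n}\log(1/\tau_j)\,\one_{S_j}.
\]
Since $P\rho=0$, it follows that
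\begin{equation}\label{eq:layers}
P(\rho\log\rho)=\sum_{j<n}\log(1/\tau_j)\,u_j,\qquad u_j:=P(\rho\one_{S_j})=-P(\rho\one_{S\setminus S_j}).
\end{equation}
We claim that $\|u_j\|_\infty\le C\tau_j^{p/2}$. For $e\in S_j$, the second expression for $u_j$ gives
\[
\sigma_{\min}\,\xi_j^{p-2}u_j(e)^2\le\|u_j\|_w^2\le\|\rho\one_{S\setminus S_j}\|_w^2\le\sigma(E)\,\xi_{j+1}^p .
\]
Since $\xi_j\le1$, the claimed bound holds on $S_j$.

To extend it to $S$, use a fixed linear right inverse of the restriction map $L\to L|_{S_j}$. This produces $\tilde u\in L$ that agrees with $u_j$ on $S_j$ and satisfies $\|\tilde u\|_\infty\le C\tau_j^{p/2}$. Let $L_j=\{v\in L:v|_{S_j}=0\}$. Then $\tilde u-u_j\in L_j$, and for $v\in L_j$,
\[
\langle u_j,v\rangle_w=\langle\rho\one_{S_j},v\rangle_w=0 .
\]
Thus $u_j=\tilde u-P_{L_j,w}\tilde u$, and Lemma~\ref{lem:proj} proves the claim.

Finally, $\tau^{p/2}\log(1/\tau)\le1/p$ for $0<\tau<1$. So \eqref{eq:layers} gives $\|P(\rho\log\rho)\|_\infty\le C/p$, and \eqref{eq:ode} completes the proof.
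\end{proof}

By Theorem~\ref{thm:sharp}(a), Lipschitz continuity cannot be improved to differentiability. The constant must depend on $\sigma$: in Section~\ref{sec:example}, $\alpha$ rises from $0$ to $1/3$ on the interval $(1,p_0]$, which can be arbitrarily short.

\subsection{The limiting densities}

\begin{theorem}\label{thm:limits}
As $p\to1$, we have $\rho_p=\rho_1+O(p-1)$, where $\rho_1$ minimizes $\sum\sigma\rho\log\rho$ among the extremal densities for $\Mod_1(\Gamma)$. As $p\to\infty$, we have $\rho_p=\rho_\infty+O(1/p)$, where $\rho_\infty$ is extremal for $\Mod_\infty(\Gamma)$. It is the only admissible density with the following property:
\begin{quote}
if $\rho\in A(\Gamma)$ and $\rho(e)<\rho_\infty(e)$, then $\rho(f)>\rho_\infty(f)\ge\rho_\infty(e)$ for some edge $f$.
\end{quote}
In particular, $\rho_\infty$ does not depend on $\sigma$.
\end{theorem}

\begin{proof}
The first statement is contained in Lemma~\ref{lem:endpoint}. Theorem~\ref{thm:lipschitz} gives the limit $\rho_\infty\in A(\Gamma)$ and the rate. By (F2), $\sigma_{\min}\|\rho_p\|_\infty^p\le\sigma(E)\ell^{-p}$. So $\|\rho_\infty\|_\infty\le1/\ell$, and $\rho_\infty$ is extremal.

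Let $\rho\in A(\Gamma)$ and $v=\rho-\rho_\infty$. For large $p$, the density $\rho_p+v/2$ is admissible. Indeed, a defining inequality of $A(\Gamma)$ that is an equality at $\rho_\infty$ is preserved by adding $v/2$, and every other one is strict at $\rho_\infty+v/2$. Minimality of $\rho_p$ then gives $\sum\sigma\rho_p^{p-1}v\ge0$. Suppose $v(e)<0$, so that $\rho_\infty(e)>0$. If every $f$ with $v(f)>0$ had $\rho_\infty(f)<\rho_\infty(e)$, this sum would be negative for large $p$. This proves the property.

Suppose two distinct admissible densities $\rho$ and $\rho'$ both have the property. Among the edges where they differ, choose $e$ maximizing $\max\{\rho(e),\rho'(e)\}$, and assume $\rho'(e)<\rho(e)$. The property for $\rho$ yields an edge $f$ with $\rho'(f)>\rho(f)\ge\rho(e)$, contradicting the choice of $e$.
\end{proof}

\section{Related work}\label{sec:related}

The closest earlier results are Theorems~5.2, 5.3 and~6.3 of~\cite{ABPPW}, which Theorems~\ref{thm:derivatives}, \ref{thm:global} and~\ref{thm:lipschitz} strengthen. Continuity and monotonicity were extended to families of objects by Albin, Clemens, Fernando and Poggi-Corradini~\cite{ACFP}, and to radially symmetric infinite trees by Prasain~\cite{Prasain}. Anttila, Eriksson-Bique and Rainio~\cite[Lemma~2.11]{AER} prove continuity and strict monotonicity in their study of conformal dimension. For $p$-resistances, the interpolation appears in work of Alamgir and von Luxburg~\cite{AL}. We know of no earlier determination of the optimal regularity in $p$, or of the singularities \eqref{eq:singularity}.

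The endpoint behavior of $\ell^p$ minimizers has a long history in approximation theory. Convergence to the strict uniform approximation as $p\to\infty$ goes back to Descloux~\cite{Descloux}; see~\cite{KRSS} for the corresponding extension problem on graphs. The entropy selection as $p\to1$ is due to Landers and Rogge~\cite{LR} and Fischer~\cite{Fischer}. The rates $1/p$ and $p-1$ were studied in~\cite{EH,ET}, and the former for polyhedra in~\cite{HMNQ}. Quesada, Mart\'inez-Moreno and Navas~\cite{QMN} obtained a full expansion at $p=\infty$ for affine subspaces, and expansions at $p=1$ have also been studied in that setting. Lemma~\ref{lem:endpoint} and Theorem~\ref{thm:limits} should be read as versions of these results for modulus. Theorem~\ref{thm:lipschitz} goes further by comparing any two exponents, across changes of the support and of the tight walks. The uniform Lipschitz theorem of Finzel and Li~\cite{FL} concerns a different variable, namely the point being approximated.

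Several of the tools are borrowed. Formula \eqref{eq:first} is an instance of the envelope theorem, and the loss of a second derivative when a constraint becomes active is familiar in parametric optimization~\cite{BS}. Lemma~\ref{lem:proj} is associated with Dikin, Stewart~\cite{Stewart} and Todd, and the proof given here is that of Ben-Tal and Teboulle~\cite{BT}. Colbrook~\cite{Colbrook} discusses o-minimality as a route to finiteness of the spectrum of the graph $p$-Laplacian.

\section{Discussion}

The examples exhibit two ways in which the modulus loses smoothness. A walk can become tight, which may cost the second derivative at any $p$. Alternatively, an edge can leave the support of the extremal density. For connecting families on undirected graphs, only the second event produces singularities, and their order is a multiple of $\max\{p,q\}$, raised by one and multiplied by a logarithm when that multiple is an even integer.

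Some questions remain. The set of singular exponents is finite, but the argument gives no explicit bound on its size. Can it be exponentially large in $|E|$? For directed graphs and general families, Table~\ref{tab:main} identifies the worst possible singularity, but a full list comparable to \eqref{eq:singularity} has not been obtained. Finally, the bounds of Theorem~\ref{thm:derivatives} grow slowly with the size of an unweighted graph. It would be interesting to know how much regularity in $p$ survives along graph approximations of a fractal.

\begin{thebibliography}{99}

\bibitem{AL} M.~Alamgir and U.~von Luxburg. Phase transition in the family of $p$-resistances. In \emph{Advances in Neural Information Processing Systems} (2011), 379--387.

\bibitem{ABPPW} N.~Albin, M.~Brunner, R.~Perez, P.~Poggi-Corradini, and N.~Wiens. Modulus on graphs as a generalization of standard graph theoretic quantities. \emph{Conform. Geom. Dyn.} 19 (2015). arXiv:1504.02418.

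\bibitem{ACFP} N.~Albin, J.~Clemens, N.~Fernando, and P.~Poggi-Corradini. Blocking duality for $p$-modulus on networks and applications. \emph{Ann. Mat. Pura Appl.} 198 (2019). arXiv:1612.00435.

\bibitem{AER} R.~Anttila, S.~Eriksson-Bique, and L.~Rainio. Conformal dimension and its attainment on self-similar Laakso-type fractal spaces. arXiv:2601.14241 (2026).

\bibitem{BT} A.~Ben-Tal and M.~Teboulle. A geometric property of the least squares solution of linear equations. \emph{Linear Algebra Appl.} 139 (1990).

\bibitem{BS} J.~F. Bonnans and A.~Shapiro. \emph{Perturbation Analysis of Optimization Problems}. Springer, 2000.

\bibitem{Colbrook} M.~J. Colbrook. Finiteness and exponential growth of full graph $p$-spectra. arXiv:2609.20291 (2026).

\bibitem{Descloux} J.~Descloux. Approximations in $L^p$ and Chebyshev approximations. \emph{J. Soc. Indust. Appl. Math.} 11 (1963).

\bibitem{DM} L.~van den Dries and C.~Miller. On the real exponential field with restricted analytic functions. \emph{Israel J. Math.} 85 (1994), 19--56.

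\bibitem{EH} A.~Egger and R.~Huotari. Rate of convergence of the discrete P\'olya algorithm. \emph{J. Approx. Theory} 60 (1990).

\bibitem{ET} A.~Egger and G.~D. Taylor. Rate of convergence of the discrete P\'olya-1 algorithm. \emph{J. Approx. Theory} 75 (1993).

\bibitem{FL} M.~Finzel and W.~Li. Uniform Lipschitz continuity of best $l_p$-approximations by polyhedral sets. \emph{J. Math. Anal. Appl.} 228 (1998), 112--118.

\bibitem{Fischer} J.~Fischer. The convergence of the best discrete linear $L_p$ approximation as $p\to1$. \emph{J. Approx. Theory} 39 (1983).

\bibitem{HMNQ} R.~Huotari, M.~Marano, J.~Navas, and J.~M. Quesada. Rate of convergence of the P\'olya algorithm from polyhedral sets. \emph{J. Approx. Theory} (2005).

\bibitem{KRSS} R.~Kyng, A.~Rao, S.~Sachdeva, and D.~A. Spielman. Algorithms for Lipschitz learning on graphs. arXiv:1505.00290 (2015).

\bibitem{LR} D.~Landers and L.~Rogge. Natural choice of $L_1$-approximants. \emph{J. Approx. Theory} 33 (1981).

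\bibitem{Prasain} P.~R. Prasain. $p$-Modulus on radially symmetric trees. arXiv:2506.07377 (2025).

\bibitem{QMN} J.~M. Quesada, J.~Mart\'inez-Moreno, and J.~Navas. On best $p$-approximation from affine subspaces: asymptotic expansion. \emph{C. R. Math. Acad. Sci. Paris} 334 (2002), 1077--1082.

\bibitem{Stewart} G.~W. Stewart. On scaled projections and pseudoinverses. \emph{Linear Algebra Appl.} 112 (1989).

\bibitem{Wilkie} A.~J. Wilkie. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \emph{J. Amer. Math. Soc.} 9 (1996), 1051--1094.

\end{thebibliography}

\end{document}
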